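\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\es}{\varnothing}
\newcommand{\eqdef}{\overset{\mathrm{def}}{=}}
\newcommand{\seq}[1]{\langle{#1}\rangle}
\newcommand{\bck}[1]{[\![{#1}]\!]}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\setm}[2]{\{{#1}\mid{#2}\}}
\DeclareMathOperator{\Idc}{Id_c}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Lifting closed homomorphisms by adjoining cuts]
{Lifting closed lattice homomorphisms by adjoining cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\Idc E$ for the lattice of principal $\ell$-ideals of a vector lattice~$E$.
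We give a short proof of the following result of Plo\v{s}\v{c}ica and Wehrung.

\smallskip\noindent\textbf{Theorem.}
\emph{Let $E$ be a countable vector lattice over a countable totally ordered division ring.
Up to isomorphism, each closed $0$-lattice homomorphism from $\Idc E$ to a countable completely normal distributive $0$-lattice is induced by a homomorphism from~$E$ to a countable vector lattice.}

\smallskip\noindent
The proof adjoins cuts to a family of totally preordered vector spaces.
It needs neither free vector lattices nor polyhedral geometry, and it invokes no earlier extension or realization theorem.
It therefore also gives a self-contained solution of the MV-spectrum Problem in the countable case and in size~$\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

The principal $\ell$-ideals of an Abelian $\ell$-group~$G$ form a distributive $0$-lattice $\Idc G$, which is the Stone dual of the spectrum of~$G$.
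This lattice is \emph{completely normal}: for any two of its elements $a$, $b$ there are elements $x$, $y$ with
\begin{equation}\label{Eq:CN}
a\vee b=x\vee b=a\vee y\quad\text{and}\quad x\wedge y=0\,.
\end{equation}
In lattice terms, Mundici's MV-spectrum Problem \cite[Problem~2]{Mund} asks which lattices arise in this way.
Complete normality is sufficient for countable lattices (Wehrung~\cite{MV1}), but not for lattices of size~$\aleph_1$ (Delzell and Madden~\cite{DM}).
Plo\v{s}\v{c}ica and Wehrung described the homomorphic images of the lattices $\Idc G$ in size~$\aleph_1$ in~\cite{MV2}, and the lattices themselves in~\cite{PW}.

The latter description comes from a lifting theorem for countable structures.
A lattice homomorphism $\varphi\colon D\to L$ is \emph{closed} if, for $a,b\in D$ and $e\in L$, the inequality $\varphi(a)\leq\varphi(b)\vee e$ implies that some $u\in D$ satisfies $a\leq b\vee u$ and $\varphi(u)\leq e$.
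``Countable'' includes ``finite''.

\begin{introthm}[{Plo\v{s}\v{c}ica and Wehrung \cite[Theorem~8.3]{PW}}]
Suppose that $\kk$ is a totally ordered division ring, $E$ is a $\kk$-vector lattice, and $L$ is a completely normal distributive $0$-lattice, all three countable.
Then each closed $0$-lattice homomorphism $\varphi\colon\Idc E\to L$ factors as $\iota\circ\Idc f$, where $f\colon E\to F$ is a homomorphism to a countable $\kk$-vector lattice and $\iota\colon\Idc F\to L$ is an isomorphism.
\end{introthm}

The only earlier proof known to us is the one in~\cite{PW}.
It uses the Baker--Bernau--Madden duality to pass to lattices generated by open half-spaces, and it extends homomorphisms defined on those lattices.
The extension criterion \cite[Lemma~6.1]{PW} is a system of seven inequalities.
Its sufficiency is proved from the decomposition theorem for polyhedra by an induction with four cases.
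The solvability of the system is imported from \cite[Lemma~6.6]{MV1}, which rests on the Main Extension Lemma of that paper and on a study of the join-irreducible elements of lattices attached to hyperplane arrangements.
Further lemmas are needed to force closedness at pairs of half-spaces and to propagate it to the whole lattice.

We prove the same theorem without these tools.
The work is done by two short statements, Lemmas~\ref{L:Domain} and~\ref{L:Closure}; the first is purely order-theoretic and applies complete normality to a single pair of elements.
Apart from the elementary identities of vector lattices, the only result we quote in the proof is the representation of a distributive lattice by sets.
In particular, the countable theorem of~\cite{MV1} is not used.
It is recovered as the case $E=\set{0}$.

\section{Strategy of the proof}\label{S:Strategy}

We view $L$ as a lattice of subsets of a set~$X$.
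The map~$\varphi$ then provides a total preorder on~$E$ at each point of~$X$, and its closedness yields a property of that family of preorders which we call \emph{tameness} (Section~\ref{S:Lsp}).
From there on we disregard the lattice operations of~$E$ and enlarge it as a vector space, one dimension at a time.

To adjoin a vector~$t$ to a space~$V$, it is enough to say how $t$ compares with the elements of~$V$ at each point of~$X$.
We decide this for finitely many elements at a time.
The Domain Step (Section~\ref{S:Domain}) compares~$t$ with one more element.
The Closure Step (Section~\ref{S:Closure}) chooses that element so as to secure one instance of tameness.
Lattice operations return only at the end, where they are computed pointwise.

Several ideas are inherited.
The alternation of domain and closure steps, and the use of $a-\lambda b$ for large~$\lambda$, come from Wehrung~\cite{MV1}.
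From Plo\v{s}\v{c}ica and Wehrung~\cite{PW} we take the plan of keeping closedness after each new dimension, and the device of eliminating the new coordinate in order to use closedness of the smaller space.
Our vectors $a(x)$, $b(x)$ correspond to their $a^u$, $b^u$, and tameness is a variant of the condition in \cite[Lemma~7.1(3)]{PW}.
Representing $\ell$-groups in products of totally ordered groups is classical; see Stokes-Waters~\cite{SW} for a recent treatment by lattice-valued valuations.
The sets $A$ and~$B$ in Lemma~\ref{L:Domain} imitate the familiar shortest-path amalgamation of metric spaces.
The simplification comes from extending preorders on finite sets instead of homomorphisms on lattices of cones.

\section{Basic concepts and terminology}\label{S:Basic}

Throughout, $\kk$ is a totally ordered division ring and vector spaces are left $\kk$-vector spaces.
A \emph{vector lattice} is a vector space~$E$ with a lattice order preserved by translations and by positive scalars.
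We write $E^+$ for its positive cone and $a^+\eqdef a\vee0$.
The lattice $\Idc E$ consists of the sets
\[
\seq{a}\eqdef\setm{x\in E}{|x|\leq\lambda a\text{ for some }\lambda>0}\,,\qquad a\in E^+.
\]
Thus $\seq{a}\subseteq\seq{b}$ iff $a\leq\lambda b$ for some $\lambda>0$.
We have $\seq{a}\vee\seq{b}=\seq{a\vee b}=\seq{a+b}$ and $\seq{a}\cap\seq{b}=\seq{a\wedge b}$.
A homomorphism~$f$ of vector lattices induces the map $\Idc f\colon\seq{a}\mapsto\seq{f(a)}$.

A total preorder on a vector space~$V$ is \emph{compatible} if translations and positive scalars preserve it.
Such preorders correspond, via $C=\setm{x}{0\leq x}$, to the subsets~$C$ of~$V$ that are closed under sums and positive multiples and satisfy $C\cup(-C)=V$.
The quotient $V/(C\cap(-C))$ is then a totally ordered vector space.

\begin{lemma}[Folklore]\label{L:Cut}
Let $W=V\oplus\kk t$.
Every total preorder on the set $V\cup\set{t}$ whose restriction to~$V$ is compatible extends to a compatible total preorder on~$W$.
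\end{lemma}

\begin{proof}
Let $C$ consist of the nonnegative elements of~$V$, the vectors $\alpha(t-x)$ with $x\leq t$, and the vectors $\alpha(y-t)$ with $t\leq y$, where $x,y\in V$ and $\alpha>0$.
Each element of $W\setminus V$ can be written uniquely as $\alpha(t-x)$ with $\alpha\neq0$ and $x\in V$.
Hence $C\cup(-C)=W$, and for $u,v\in V\cup\set{t}$ we have $v-u\in C$ iff $u\leq v$.
Clearly $C$ is closed under positive multiples.

Adding a nonnegative element of~$V$ to $\alpha(t-x)$ lowers~$x$, and adding it to $\alpha(y-t)$ raises~$y$.
Thus $C+(C\cap V)\subseteq C$.
All other sums of two elements of~$C$ are brought to that form by the identities
\begin{align*}
\alpha(t-x)+\beta(t-x')&=(\alpha+\beta)(t-x')+\alpha(x'-x)&&(x\leq x')\,,\\
\alpha(y-t)+\beta(y'-t)&=(\alpha+\beta)(y'-t)+\alpha(y-y')&&(y'\leq y)\,,\\
\alpha(t-x)+\beta(y-t)&=(\alpha-\beta)(t-x)+\beta(y-x)&&(\alpha\geq\beta)\,,\\
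\alpha(t-x)+\beta(y-t)&=(\beta-\alpha)(y-t)+\alpha(y-x)&&(\alpha\leq\beta)\,.\qedhere
\end{align*}
\end{proof}

\section{$L$-spaces and closed homomorphisms}\label{S:Lsp}

By the Birkhoff--Stone theorem \cite[\S~II.1]{LTF}, a distributive $0$-lattice embeds into a powerset lattice in such a way that $0$ goes to~$\es$.

\smallskip
\noindent\emph{Standing hypothesis} (up to Theorem~\ref{T:OneStep}):
$L$ is a completely normal sublattice of the powerset of a set~$X$, with $\es\in L$, and $\cK\eqdef\setm{X\setminus d}{d\in L}$.
\smallskip

The set $\cK$ contains~$X$ and is closed under binary unions and intersections.
Taking complements in~\eqref{Eq:CN}, we get for all $A,B\in\cK$ sets $A',B'\in\cK$ such that
\begin{equation}\label{Eq:Split}
A'\cap B=A\cap B'=A\cap B\quad\text{and}\quad A'\cup B'=X\,.
\end{equation}

\begin{definition}\label{D:Lsp}
An \emph{$L$-ordering} of a set~$Y$ is a family $(\leq_p\mid p\in X)$ of total preorders on~$Y$ such that
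\[
\bck{x\leq y}\eqdef\setm{p\in X}{x\leq_p y}\quad\text{belongs to }\cK\text{ for all }x,y\in Y\,.
\]
An \emph{$L$-space} is a vector space with an $L$-ordering in which each~$\leq_p$ is compatible.
\end{definition}

We say that $x\leq y$ \emph{on} a set $K\subseteq X$ if $K\subseteq\bck{x\leq y}$, and we write $x\equiv_p y$ for $x\leq_p y\leq_p x$.
For a vector~$a$ in an $L$-space~$V$, the set $[a]\eqdef X\setminus\bck{a\leq0}$ belongs to~$L$.
We denote by~$V_p$ the totally ordered vector space $V/{\equiv_p}$.

\begin{definition}\label{D:Tame}
Let $V$ be an $L$-space.
A triple $(a,b,K)\in V\times V\times\cK$ is
\begin{itemize}
\item \emph{admissible} if $0\leq b$ on~$K$ and $a\leq0$ on $K\cap\bck{b\leq0}$;
\item \emph{bounded} if $a\leq\lambda b$ on~$K$ for some scalar $\lambda>0$.
\end{itemize}
We call $V$ \emph{tame} if all its admissible triples are bounded.
\end{definition}

If a scalar~$\lambda$ bounds an admissible triple, then so does every larger scalar.
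Hence finitely many admissible triples in a tame space have a common bound.

The next two lemmas lead from vector lattices to tame $L$-spaces and back.

\begin{lemma}\label{L:In}
Let $E$ be a vector lattice and let $\varphi\colon\Idc E\to L$ be a closed $0$-lattice homomorphism.
Then $E$ has a structure of tame $L$-space such that $[a]=\varphi\seq{a^+}$ for all $a\in E$.
Moreover, each quotient map $E\to E_p$ is a lattice homomorphism.
\end{lemma}

\begin{proof}
Define $[a]\eqdef\varphi\seq{a^+}$.
For $a,b\in E$ and $\lambda>0$ we have $(a+b)^+\leq a^++b^+$, $(\lambda a)^+=\lambda a^+$, and $a^+\wedge(-a)^+=0$.
Hence
\[
[a+b]\subseteq[a]\cup[b]\,,\qquad[\lambda a]=[a]\,,\qquad[a]\cap[-a]=\es\,.
\]
So the rule $a\leq_p b\Leftrightarrow p\notin[a-b]$ makes $E$ an $L$-space, in which $a\leq b$ implies $a\leq_p b$.
Since $[(a\vee b)-c]=[a-c]\cup[b-c]$, we have $a\vee b\leq_p c$ iff $a\leq_p c$ and $b\leq_p c$.
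Thus the linear map $E\to E_p$ preserves joins, and therefore also meets.

Let $(a,b,K)$ be admissible, so that $[a]\subseteq[b]\cup(X\setminus K)$.
As $\varphi$ is closed, there is $u\in E^+$ with $\seq{a^+}\subseteq\seq{b^+}\vee\seq{u}$ and $[u]\cap K=\es$.
Then $a\leq\lambda(b^++u)$ for some $\lambda>0$.
For $p\in K$ we have $b^+\equiv_p b$ and $u\leq_p0$, whence $a\leq_p\lambda b$.
\end{proof}

For an $L$-space~$V$, consider the vector lattice $\Pi\eqdef\prod_{p\in X}V_p$ and the canonical linear map $V\to\Pi$, $a\mapsto\hat a$.
Let $F(V)$ be the sublattice of~$\Pi$ generated by the range~$\hat V$ of that map.
For $g\in\Pi$ set $[g]\eqdef\setm{p\in X}{g_p>0}$; thus $[\hat a]=[a]$.

\begin{lemma}\label{L:Out}
Let $V$ be a tame $L$-space such that $L=\setm{[a]}{a\in V}$.
Then $F\eqdef F(V)$ is a vector sublattice of~$\Pi$, and the rule $\seq{g}\mapsto[g]$, for $g\in F^+$, defines an isomorphism $\iota\colon\Idc F\to L$.
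\end{lemma}

\begin{proof}
Multiplication by a nonzero scalar and translation by an element of~$\hat V$ are automorphisms or dual automorphisms of the lattice~$\Pi$.
They preserve~$\hat V$, hence also~$F$.
Translation by an element of~$F$ therefore maps~$\hat V$, and hence~$F$, into~$F$.
So $F$ is a subspace.

Since $[g\vee h]=[g]\cup[h]$ and $[g\wedge h]=[g]\cap[h]$, we have $[g]\in L$ for all $g\in F$.
In particular, for $g,h\in F$, the set $\setm{p}{g_p=h_p}=X\setminus([g-h]\cup[h-g])$ belongs to~$\cK$.

Let $g,h\in F^+$.
If $\seq{g}\subseteq\seq{h}$, then clearly $[g]\subseteq[h]$.
Suppose conversely that $[g]\subseteq[h]$.
Choose a finite $S\subseteq V$ such that $g$ and~$h$ lie in the sublattice generated by $\setm{\hat a}{a\in S}$.
Each $V_p$ is a chain, so the sets
\[
K_{a,b}\eqdef\setm{p\in X}{g_p=\hat a_p\text{ and }h_p=\hat b_p}\in\cK\,,\qquad a,b\in S\,,
\]
cover~$X$.
The triples $(a,b,K_{a,b})$ are admissible, because $h\geq0$ and $[g]\subseteq[h]$.
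A common bound~$\lambda$ for them satisfies $g\leq\lambda h$, so $\seq{g}\subseteq\seq{h}$.

Thus $\iota$ is a well-defined order-embedding.
It is onto, as $[a]=[\hat a\vee0]$ for $a\in V$.
\end{proof}

\section{The Domain Step}\label{S:Domain}

In this section and the next one, $V$ is an $L$-space and $W\eqdef V\oplus\kk t$ is a vector space with one more basis vector.

\begin{definition}
A \emph{cut over} a nonempty subset~$S$ of~$V$ is an $L$-ordering of $S\cup\set{t}$ that agrees on~$S$ with the $L$-ordering of~$V$.
The cut is \emph{finite} if $S$ is finite.
A \emph{realization} of the cut is an $L$-space structure on~$W$ that extends both the cut and the $L$-ordering of~$V$.
\end{definition}

\begin{lemma}\label{L:Domain}
Let $\sigma$ be a finite cut over~$S$, let $y\in V$, and let $K\in\cK\cup\set{\es}$.
Suppose that
\begin{equation}\label{Eq:Free}
y\leq_p x\leq_p t\quad\text{implies}\quad t\leq_p x\leq_p y\,,\qquad\text{for all }p\in K\text{ and }x\in S\,.
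\end{equation}
Then $\sigma$ extends to a cut over $S\cup\set{y}$ in which $t\leq y$ on~$K$.
In particular \textup{(}take $K=\es$\textup{)}, $\sigma$ always extends to a cut over $S\cup\set{y}$.
\end{lemma}

\begin{proof}
If $y\in S$, then \eqref{Eq:Free} with $x=y$ shows that $t\leq y$ on~$K$ already.
Suppose that $y\notin S$.
The sets
\[
A\eqdef\bigcup_{x\in S}\bigl(\bck{t\leq x}\cap\bck{x\leq y}\bigr)
\quad\text{and}\quad
B\eqdef\bigcup_{x\in S}\bigl(\bck{y\leq x}\cap\bck{x\leq t}\bigr)
\]
belong to~$\cK$, and $K\cap B\subseteq A$ by~\eqref{Eq:Free}.
Take $A'$, $B'$ as in~\eqref{Eq:Split}.
Then $A^*\eqdef A'\cup A\cup K$ and $B^*\eqdef B'\cup B$ belong to~$\cK$ and satisfy
\begin{equation}\label{Eq:Star}
A\subseteq A^*,\quad B\subseteq B^*,\quad A^*\cap B\subseteq A\,,\quad B^*\cap A\subseteq B\,,\quad A^*\cup B^*=X\,.
\end{equation}
Declare that $t\leq_p y$ iff $p\in A^*$, and that $y\leq_p t$ iff $p\in B^*$.
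Each~$\leq_p$ is now a reflexive and total relation on $S\cup\set{t,y}$, and $t\leq y$ on~$K$.

It remains to check transitivity.
Fix~$p$ and omit it from the notation.
We know that $\leq$ is transitive on $S\cup\set{t}$ and on $S\cup\set{y}$.
As \eqref{Eq:Star} is symmetric under the exchange of $t$ and~$y$, it suffices to prove, for $x\in S$, that
\[
t\leq x\leq y\Rightarrow t\leq y\,,\qquad
t\leq y\leq x\Rightarrow t\leq x\,,\qquad
x\leq t\leq y\Rightarrow x\leq y\,.
\]
The first implication holds because $A\subseteq A^*$.
If one of the others fails, then $p\in A^*$ and $y\leq x\leq t$, with at least one of these two inequalities strict.
So $p\in A^*\cap B\subseteq A$, that is, $t\leq x'\leq y$ for some $x'\in S$.
Now $x'\leq y\leq x$ gives $x'\leq x$, whence $t\leq x$.
Likewise $x\leq t\leq x'$ gives $x\leq x'$, whence $x\leq y$.
Thus neither inequality is strict, a contradiction.
\end{proof}

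\section{The Closure Step}\label{S:Closure}

\begin{lemma}\label{L:Closure}
Suppose that $V$ is tame.
Let $\sigma$ be a finite cut over~$S$ and let $(a,b,K)\in W\times W\times\cK$.
Then $\sigma$ extends to a finite cut~$\tau$ such that $(a,b,K)$ is bounded in every realization of~$\tau$ in which it is admissible.
\end{lemma}

\begin{proof}
We can take $\tau=\sigma$ if $a,b\in V$, and also if $(a,b,K)$ is admissible in no realization of~$\sigma$.
Otherwise, fix a realization of~$\sigma$ in which the triple is admissible.
Write $a=\alpha t+a_0$ and $b=\beta t+b_0$ with $a_0,b_0\in V$; so $(\alpha,\beta)\neq(0,0)$.

Replacing $a$ by $a-\mu b$, with $\mu>0$, does not affect admissibility, and a bound~$\lambda$ for the new triple gives the bound $\lambda+\mu$ for the old one.
Taking $\mu$ large, we may assume that $\alpha\neq0$ and $\alpha\beta\leq0$.
We may also replace $t$ by~$-t$ and $S$ by~$-S$: negation turns cuts for~$t$ into cuts for~$-t$ with the same realizations.
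Hence we may assume that $\alpha>0\geq\beta$.

For $x\in S$, set
\[
a(x)\eqdef\alpha x+a_0\,,\qquad b(x)\eqdef\beta x+b_0\,,\qquad K_x\eqdef K\cap\bck{x\leq t}\in\cK\,.
\]
Since $a-a(x)=\alpha(t-x)$ and $b-b(x)=\beta(t-x)$, our fixed realization satisfies
\begin{equation}\label{Eq:Subst}
a(x)\leq a\quad\text{and}\quad0\leq b\leq b(x)\qquad\text{on }K_x\,.
\end{equation}
If $p\in K_x$ and $b(x)\leq_p0$, it follows that $b\leq_p0$, and so $a(x)\leq_p a\leq_p0$.
Hence the triples $(a(x),b(x),K_x)$ are admissible in~$V$.
As $V$ is tame and $S$ is finite, there is $\lambda>0$ such that
\begin{equation}\label{Eq:Bound}
a(x)\leq\lambda b(x)\quad\text{on }K_x\,,\qquad\text{for all }x\in S\,.
\end{equation}
The scalar $\gamma\eqdef\alpha-(\lambda+1)\beta$ is positive.
Define $y\in V$ by
\begin{equation}\label{Eq:Root}
a-(\lambda+1)b=\gamma(t-y)\,.
\end{equation}
Then also $a(x)-(\lambda+1)b(x)=\gamma(x-y)$ for all $x\in S$.

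We claim that \eqref{Eq:Free} holds.
Let $p\in K$ and $x\in S$ with $y\leq_p x\leq_p t$.
Then $p\in K_x$, and \eqref{Eq:Bound} gives
\[
(\lambda+1)b(x)\leq_p a(x)\leq_p\lambda b(x)\,,
\]
so $b(x)\leq_p0$.
By~\eqref{Eq:Subst} we get $b\equiv_p0$, and then $a\leq_p0$ by admissibility.
Now \eqref{Eq:Root} yields $t\leq_p y$.
Therefore $t\equiv_p x\equiv_p y$, which proves the claim.

Condition~\eqref{Eq:Free} involves only $\sigma$ and the $L$-ordering of~$V$, so we may now discard the fixed realization.
Lemma~\ref{L:Domain} extends $\sigma$ to a cut~$\tau$ over $S\cup\set{y}$ with $t\leq y$ on~$K$.
By~\eqref{Eq:Root}, every realization of~$\tau$ satisfies $a\leq(\lambda+1)b$ on~$K$.
\end{proof}

\section{Proof of the main result}\label{S:Main}

\begin{theorem}\label{T:OneStep}
Let $\kk$ and~$L$ be countable, let $V$ be a countable tame $L$-space, and let $d\in L$.
Then the $L$-ordering of~$V$ extends to a structure of tame $L$-space on $W=V\oplus\kk t$ with $[t]=d$.
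\end{theorem}

\begin{proof}
Let $\sigma_0$ be the cut over $\set{0}$ with $\bck{0\leq t}=X$ and $\bck{t\leq0}=X\setminus d$.
Enumerate $V$ as $(y_n\mid n<\omega)$ and $W\times W\times\cK$ as $(T_n\mid n<\omega)$, with repetitions allowed.
Given a finite cut~$\sigma_n$, extend it by Lemma~\ref{L:Domain} so that its domain contains~$y_n$.
Then apply Lemma~\ref{L:Closure} to the triple~$T_n$, and call the resulting finite cut~$\sigma_{n+1}$.

The union of the~$\sigma_n$ is a cut over~$V$.
By Lemma~\ref{L:Cut}, each of its preorders extends to a compatible total preorder on~$W$.
Every set $\bck{a\leq b}=\bck{a-b\leq0}$, with $a,b\in W$, has one of the forms $\bck{x\leq0}$, $\bck{t\leq x}$, $\bck{x\leq t}$ with $x\in V$, so it belongs to~$\cK$.
Thus $W$ is an $L$-space that realizes every~$\sigma_n$.
The choice of~$\sigma_0$ gives $[t]=d$.
The choice of~$\sigma_{n+1}$ makes $T_n$ bounded if it is admissible, so $W$ is tame.
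\end{proof}

\begin{theorem}[Main Theorem]\label{T:Main}
Suppose that $\kk$ is a totally ordered division ring, $E$ is a $\kk$-vector lattice, and $L$ is a completely normal distributive $0$-lattice, all three countable.
Then each closed $0$-lattice homomorphism $\varphi\colon\Idc E\to L$ factors as $\iota\circ\Idc f$, where $f\colon E\to F$ is a homomorphism to a countable $\kk$-vector lattice and $\iota\colon\Idc F\to L$ is an isomorphism.
\end{theorem}

\begin{proof}
Represent $L$ by sets as in Section~\ref{S:Lsp}, and write $L=\setm{d_n}{n<\omega}$.
Let $V^{0}$ be the tame $L$-space~$E$ of Lemma~\ref{L:In}.
Theorem~\ref{T:OneStep} yields successive countable tame extensions $V^{n+1}=V^{n}\oplus\kk t_n$ with $[t_n]=d_n$.
Their union~$V$ is a countable $L$-space.
It is tame, because any two of its vectors lie in some~$V^{n}$.

Let $F\eqdef F(V)$, which is countable, and let $\iota\colon\Idc F\to L$ be the isomorphism of Lemma~\ref{L:Out}.
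The map $f\colon E\to F$, $a\mapsto\hat a$ is linear.
Its $p$th component is the composite $E\to E_p\hookrightarrow V_p$, so $f$ is a lattice homomorphism by Lemma~\ref{L:In}.
Finally, for all $a\in E^+$,
\[
\iota\seq{f(a)}=[\hat a]=[a]=\varphi\seq{a}\,.\qedhere
\]
\end{proof}

The two consequences below, and the way they follow from the Main Theorem, are due to Plo\v{s}\v{c}ica and Wehrung~\cite{PW}.
We include them to make the solution in size~$\aleph_1$ complete.

\begin{corollary}\label{C:Groups}
Theorem~\textup{\ref{T:Main}} also holds with Abelian $\ell$-groups in place of $\kk$-vector lattices.
\end{corollary}

\begin{proof}
A countable Abelian $\ell$-group~$G$ has an $\ell$-embedding~$j$ into its divisible hull~$E$, which is a countable $\QQ$-vector lattice.
A $\QQ$-vector lattice has the same principal $\ell$-ideals as its underlying $\ell$-group.
Each element of~$E$ has a positive integer multiple in~$j(G)$, so $\Idc j$ is an isomorphism.
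Apply Theorem~\ref{T:Main} to $\varphi\circ(\Idc j)^{-1}$ and compose the resulting homomorphism with~$j$.
\end{proof}

A lattice~$L$ has \emph{countably based differences} if for all $a,b\in L$ the set $a\ominus b\eqdef\setm{x\in L}{a\leq b\vee x}$ has a countable coinitial subset.

\begin{corollary}\label{C:Aleph1}
Let $\kk$ be countable and let $L$ be a distributive $0$-lattice with at most $\aleph_1$ elements.
Then $L\cong\Idc E$ for some $\kk$-vector lattice~$E$ iff $L$ is completely normal with countably based differences.
The same equivalence holds for Abelian $\ell$-groups.
\end{corollary}

\begin{proof}
For $a,b\in E^+$, the ideals $\seq{(a-b)^+}$ and $\seq{(b-a)^+}$ witness~\eqref{Eq:CN} for $\seq{a}$ and~$\seq{b}$.
The ideals $\seq{(a-\lambda b)^+}$, for $\lambda>0$, form a coinitial subset of $\seq{a}\ominus\seq{b}$.
This proves necessity.

For the converse, choose for each pair $a,b\in L$ two witnesses of~\eqref{Eq:CN} and a countable coinitial subset of $a\ominus b$.
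Write $L$ as the union of a continuous chain $(L_\xi\mid\xi<\omega_1)$ of countable $0$-sublattices closed under those choices, with $L_0=\set{0}$.
Each $L_\xi$ is completely normal, and each inclusion $L_\xi\hookrightarrow L_{\xi+1}$ is closed.
Starting from $E_0=\set{0}$, we construct a direct system of countable vector lattices~$E_\xi$ with compatible isomorphisms $\Idc E_\xi\to L_\xi$.
Theorem~\ref{T:Main} handles the successor stages.
At limit stages we take direct limits, which $\Idc$ preserves.
The direct limit~$E$ of the whole system satisfies $\Idc E\cong L$.

For $\ell$-groups, use positive integers~$\lambda$ in the first paragraph and $\kk=\QQ$ in the second.
\end{proof}

\end{document}
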